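# Limiting distribution of the MLE for interval censored competing risks and multi-state data

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the nonparametric maximum likelihood estimator (MLE) for a progressive Markov process whose state is seen only at a random number of separated visits. The models covered include interval censored competing risks and the illness–death model. We prove that the MLE converges pointwise at rate $n^{1/3}$, and we identify its limit as the isotonic regression of a vector Brownian motion with respect to a local information matrix. We also prove that the MLE is asymptotically normal and efficient for smooth functionals. For separated visits this answers two questions of Maathuis & Wellner (2008), and it justifies subsampling confidence intervals for their repaired MLE in the continuous mark model.

## 1. Introduction

Suppose that an individual moves through a finite set of states, and that the state $\xi(t)$ at time $t$ can be determined only at visits. In the competing risks model the individual passes from state $0$ to one of $K$ absorbing states. In the illness–death model the possible transitions are $0\to1$, $0\to2$ and $1\to2$.

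We consider the following model, which contains both. The states are partially ordered by $\preceq$, with least element $0$, and the set of possible transitions is $\mathcal E=\{(a,b):a\prec b\}$. Thus no state is revisited, and a state that can be reached from $a$ can also be reached in one step. The process is Markov with $\xi(0)=0$, and its transition intensities $\lambda_{ab}(t)$ are unknown functions. We observe $n$ i.i.d. copies of
$$
\bigl(N,\;T_1,\dots,T_N,\;\xi(T_1),\dots,\xi(T_N)\bigr),
$$
where the number of visits $N\ge1$ and the visit times $0\equiv T_0<T_1<\dots<T_N$ are independent of $\xi$. This is mixed case interval censoring. Our goal is the asymptotic distribution of the nonparametric MLE of the transition probabilities.

The problem arises in HIV vaccine trials, where the time of infection is interval censored and the infecting virus carries a mark (Hudgens, Maathuis & Gilbert, 2007). Maathuis & Wellner (2008) showed that the MLE is inconsistent if the mark is continuous. They repaired it by grouping the marks, which produces interval censored competing risks data. They also pointed out that, with more than one visit, neither the limiting distribution of the resulting MLE nor its behavior for smooth functionals was known.

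Distribution theory has been available when there is only one transition or only one visit. For one transition, Groeneboom & Wellner (1992) treated a single visit, Groeneboom (1996) treated two separated visits, and Geskus & Groeneboom (1997, 1999) studied smooth functionals. For competing risks with a single visit, Groeneboom, Maathuis & Wellner (2008a,b, henceforth GMW) found a new self-induced limiting process. Smooth functionals in that model were studied by Jewell, Van der Laan & Henneman (2003) and Maathuis (2006).

With several transitions and several visits, characterizations and algorithms were given by Frydman (1995), Hudgens, Satten & Longini (2001) and Gomon & Putter (2024). Gu, Zeng, Heiss & Lin (2024) proved consistency in multi-state regression models, and asymptotic normality of the finite-dimensional parameters. We know of no pointwise limit theorem in this setting.

There are three obstacles to such a theorem. First, the estimator consists of several monotone functions, which are coupled through a general matrix. The local rate of GMW rests on a preliminary bound for the sum of the components, and this uses the special form of their coupling. Second, the score at one time involves the estimator at all other times. These off-diagonal terms are the main difficulty even for one transition (Groeneboom, 1996, 2025). Third, the log likelihood of a multi-state model is in general not concave.

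In Section 2 we define the MLE and construct the limiting process for an arbitrary coupling matrix. The main tool is a deterministic lemma that also gives the local rate of the MLE. Section 3 contains the limit theorems. In Section 4 we specialize them to competing risks and to the repaired MLE. Section 5 gives examples, and Section 6 discusses what is not covered. The proofs of the limit theorems are in the Appendix, Section 7.

## 2. The MLE and the limiting process

### 2.1. Definition of the MLE and assumptions

Let $\mathfrak S$ be the set of stochastic matrices $Q$ with $Q_{ab}=0$ unless $a\preceq b$. Let $\mathfrak g$ be the space of real matrices with the same zero pattern and with zero row sums. We identify $z\in\mathfrak g$ with the vector $(z_\alpha)_{\alpha\in\mathcal E}\in\mathbb R^d$, $d=|\mathcal E|$. This space has the Euclidean inner product $\langle\cdot,\cdot\rangle$, the maximum norm $|\cdot|$ and the standard basis $G_\alpha$. Sans serif letters denote linear maps on $\mathbb R^d$, and all other products are matrix products. Since $\preceq$ is transitive, $\mathfrak S$ is closed under multiplication. Likewise, $\mathfrak g$ is closed under left and right multiplication by elements of $I+\mathfrak g$ and by their inverses.

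We write $\lambda(t)\in\mathfrak g$ for the true intensity matrix and $P(s,t)$ for the true transition matrix. We put $M(t)=P(0,t)$, and let $\pi(t)$ be row $0$ of $M(t)$, which is the distribution of $\xi(t)$.

Let $t_1<t_2<\cdots$ be the pooled visit times. For $Q_1,Q_2,\ldots\in\mathfrak S$, put $Q(s,t)=\prod_{s<t_l\le t}Q_l$. The likelihood is the product over individuals of
$$
\prod_{j=1}^N Q_{\xi(T_{j-1}),\,\xi(T_j)}(T_{j-1},T_j).
$$
A maximizer exists by compactness, and it maximizes the likelihood over all Markov processes with transitions in $\mathcal E$. It need not be unique, and our results hold for any measurable choice. We denote its transition matrices by $\hat P(s,t)$, row $0$ of $\hat P(0,t)$ by $\hat\pi(t)$, and its cumulative intensity by $\hat\Lambda(t)=\sum_{t_l\le t}(\hat Q_l-I)$.

Let $g_1$ be the density of $T_1$. Let $h(s,t)\,ds\,dt$ be the expected number of $j\ge2$ with $(T_{j-1},T_j)\in ds\times dt$. Then $g(t)=g_1(t)+\int h(s,t)\,ds$ is the intensity of all visits. We assume the following, for some $0<\sigma<\tau$ and $\eta>0$.

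**(A1)** Each $\lambda_\alpha$, $\alpha\in\mathcal E$, is continuous and positive on $[0,\tau]$.

**(A2)** The visits lie in $[\sigma,\tau]$, and $T_j-T_{j-1}\ge\eta$ for $j\ge2$. In particular $N\le k$ for a fixed $k$. On each event $\{N=j\}$ the visit times have a bounded density. The function $g_1$ is Lipschitz on $[\sigma,\tau]$. The function $h$ is Lipschitz on the triangle $\{\sigma\le s,\ s+\eta\le t\le\tau\}$, and zero elsewhere. Finally, $\inf_{[\sigma,\tau]}g>0$.

**(A3)** If some state other than $0$ is non-absorbing, then $\int\{h(s,t)+h(t,s)\}\,ds$ is bounded away from zero on $[\sigma,\tau]$. Moreover, $[\sigma,\tau]$ cannot then be split into two sets of positive measure such that $h(s,t)+h(t,s)=0$ almost everywhere on their product.

Assumption (A3) is void for competing risks. In other models it is an identifiability condition, since only pairs of visits are informative about transitions out of intermediate states.

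### 2.2. Isotonic regression of a vector Brownian motion

Let $\mathsf A$ be a symmetric positive definite $d\times d$ matrix and let $\lambda\in(0,\infty)^d$. Consider a right-continuous function $x$ with nondecreasing coordinates and a locally bounded Borel function $Z$, both with values in $\mathbb R^d$. Put $v(t)=x(t)-\lambda t$. We call $(x,Z)$ a *solution* on $(-R,R)$ if there is a $c\in\mathbb R^d$ such that
$$
D(t)=c+Z(t)-\mathsf A\int_0^t v(u)\,du
\quad\text{satisfies}\quad
D_\alpha\ge0,\quad \int D_\alpha\,dx_\alpha=0 \tag{1}
$$
on $(-R,R)$, for all $\alpha$. These are the optimality conditions for minimizing $\int\frac12\langle v,\mathsf Av\rangle\,dt-\int\langle v,dZ\rangle$ over monotone $x$. For $d=1$ they describe the slope of a convex minorant.

We write $\|\cdot\|_R$ for the supremum norm on $(-R,R)$. We use the following elementary fact several times. Let $f$ be nondecreasing and let $f_0$ be $b$-Lipschitz on an interval. If $|f-f_0|=a$ at a point whose distance to both endpoints is at least $r$, then
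$$
\int(f-f_0)^2\ge\tfrac14a^2\min\{r,\,a/(2b)\}. \tag{2}
$$

The next lemma says that a solution which is close to linear on one scale is equally close to linear on half that scale. Iterating such a statement is a standard device in the regularity theory of free boundary problems; see Caffarelli (1998).

**Lemma 1.** *There are $\varepsilon_0\in(0,\frac12)$ and $C_0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $(x,Z)$ is a solution on $(-R,R)$ with*
$$
\|v\|_R\le\varepsilon R\qquad\text{and}\qquad\|Z\|_R\le\varepsilon^4R^2,
$$
*then $\|v\|_{R/2}\le\varepsilon R/2$ and $\|D\|_R\le C_0R^2$. The constants are uniform for $(\mathsf A,\lambda)$ in compact sets.*

*Proof.* By scaling we may take $R=1$. On every subinterval of length $3\varepsilon/\min_\alpha\lambda_\alpha$ each $x_\alpha$ increases, so that $D_\alpha$ has a zero there. The function $H=D-Z$ is $C\varepsilon$-Lipschitz, and $|H_\alpha|\le\varepsilon^4$ at these zeros. Hence $|H|\le C\varepsilon^2$, which gives the bound on $D$.

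Let $q=\frac12\langle H,\mathsf A^{-1}H\rangle$, so that $q\le C\varepsilon^4$ and $q'=-\langle H,v\rangle$. By (1), we have as measures
$$
q''=\langle v,\mathsf Av\rangle\,dt-\langle D-Z,\,dx-\lambda\,dt\rangle
\ \ge\ \langle v,\mathsf Av\rangle\,dt+\langle Z,\,dx-\lambda\,dt\rangle .
$$
The total mass of $dx$ is bounded. Integrate against a fixed smooth nonnegative function that is supported in $(-1,1)$ and equals one on $[-\frac34,\frac34]$. This gives $\int_{-3/4}^{3/4}|v|^2\le C\varepsilon^4$. If $\|v\|_{1/2}>\varepsilon/2$, then (2) shows that this integral is at least $c\varepsilon^3$. This is impossible if $\varepsilon_0$ is small. $\square$

**Theorem 1.** *Let $Z$ be a two-sided Brownian motion with covariance matrix $\mathsf A$. Almost surely there is exactly one function $\mathbb X$ such that $(\mathbb X,Z)$ is a solution on $\mathbb R$ and $\mathbb X(t)-\lambda t=o(|t|)$ as $|t|\to\infty$. It is a measurable function of $Z$, and $\mathbb X(t)-\lambda t$ is stationary. If $\langle w,\lambda\rangle\ne0$, then $\langle w,\mathbb X(0)\rangle$ has a continuous distribution.*

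*Proof.* Fix a path with $\sup_{|u|\le1}|Z(t+u)-Z(t)|\le C\log(2+|t|)$ for all $t$. Almost every path has this property, with $C$ depending on the path.

We start with uniqueness. Given a solution, apply Lemma 1 with $\varepsilon=\varepsilon_0$ on intervals centered at $t$, with $Z(t+\cdot)-Z(t)$ in place of $Z$. The condition on $v$ holds for all large radii, and the condition on $Z$ holds for all radii above $C'\log(2+|t|)$. Repeated halving gives $|D(t)|\le C''\log^2(2+|t|)$. For two solutions $x$ and $\tilde x$, let $q=\frac12\langle D-\tilde D,\mathsf A^{-1}(D-\tilde D)\rangle$. As in the proof of Lemma 1,
$$
q''=\langle x-\tilde x,\mathsf A(x-\tilde x)\rangle\,dt+\langle D,d\tilde x\rangle+\langle\tilde D,dx\rangle\ge0 .
$$
(GMW, 2008b, use the same integration by parts.) So $q$ is convex and grows sublinearly. It is therefore constant, and $x=\tilde x$.

Next we record a stability property.

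> **(S)** Let $(x_m,Z_m)$ be solutions on $(-R_m,R_m)$, with $R_m\to\infty$ and $Z_m\to Z$ locally uniformly. Suppose that for each $\varepsilon>0$ there is an $r$ such that $\|v_m\|_R\le\varepsilon R$ for $r\le R\le R_m$ and all large $m$. Then $\mathbb X$ exists, and $x_m\to\mathbb X$ at its continuity points.

Indeed, the $x_m$ are locally bounded, and the constants $c_m$ are bounded by Lemma 1. By Helly's theorem, every subsequence has a further subsequence along which $c_m$ converges and $dx_m$ converges vaguely, together with $x_m$. Along it, $D_m$ converges locally uniformly to a continuous function. So the limit satisfies (1) and the growth condition, and uniqueness gives (S).

For existence, consider vectors $\mu$ of nonnegative measures on $[-R,R]$ with total masses $2R\lambda$, and put $x(t)=\mu([-R,t])-\lambda R$. Minimize
$$
\tfrac12\int_{-R}^R\langle v,\mathsf Av\rangle\,dt+\int_{[-R,R]}\langle Z,\mu(dt)-\lambda\,dt\rangle .
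$$
By weak compactness and strict convexity there is a unique minimizer, and it depends continuously on $Z$. Moving mass shows that coordinate $\alpha$ of $Z(t)+\int_t^R\mathsf Av$ is minimal on the support of $\mu_\alpha$. This is (1). Comparison with $v=0$ gives $\int|v|^2=O(R^2\log R)$, so that $\|v\|_{R/2}=o(R)$ by (2). Repeated use of Lemma 1 now verifies the hypothesis of (S) on $(-R/2,R/2)$, as $R\to\infty$. This proves existence and measurability. Stationarity follows from uniqueness. It implies that $\mathbb X$ is almost surely continuous at any fixed point.

Finally, if $D_\alpha(t)=0$, then $Z_\alpha(t+u)-Z_\alpha(t)\ge-Cu$ for small $u>0$. For fixed $t$ this has probability zero. So $d\mathbb X_\alpha$ is carried by a Lebesgue null set, and $\langle w,\mathbb X(t)-\lambda t\rangle$ has derivative $-\langle w,\lambda\rangle\neq0$ almost everywhere. Its level sets are therefore null sets. Stationarity and Fubini's theorem give the last claim. $\square$

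## 3. Limiting distribution of the MLE

The coupling matrix at time $t$ is the local information $\mathsf A(t)$, defined for $z\in\mathfrak g$ by
$$
\begin{aligned}
\langle z,\mathsf A(t)z\rangle={}&g_1(t)\sum_j\frac{[\pi(t)z]_j^2}{\pi_j(t)}
+\int h(s,t)\sum_{i\preceq j}\pi_i(s)\frac{[P(s,t)z]_{ij}^2}{P_{ij}(s,t)}\,ds\\
&+\int h(t,u)\sum_{i\preceq j}\pi_i(t)\frac{[zP(t,u)]_{ij}^2}{P_{ij}(t,u)}\,du .
\end{aligned}\tag{3}
$$
The first two terms come from intervals between visits that end at $t$, and the third from those that start at $t$. The matrix $\mathsf A(t)$ is positive definite by Lemma 3 in the Appendix. Let $\mathbb X_t$ be the process of Theorem 1 for $(\mathsf A(t),\lambda(t))$, viewed as a process in $\mathfrak g$. We take these processes to be independent for distinct $t$.

**Theorem 2.** *Assume (A1)–(A3), and let $\sigma<s_0<t_0<\tau$. Then*
$$
n^{1/3}\{\hat\pi(t_0+n^{-1/3}t)-\pi(t_0)\}\to_d\pi(t_0)\,\mathbb X_{t_0}(t),
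$$
$$
n^{1/3}\{\hat P(s_0,t_0)-P(s_0,t_0)\}\to_d P(s_0,t_0)\,\mathbb X_{t_0}(0)-\mathbb X_{s_0}(0)\,P(s_0,t_0),
$$
*jointly for any finite number of values of $s_0$, $t_0$ and $t\in\mathbb R$. Moreover, $\hat\pi-\pi$ and $\hat P-P$ are $O_p((\log n/n)^{1/3})$, uniformly for arguments in a compact subset of $(\sigma,\tau)$.*

We now turn to smooth functionals. Each individual contributes $N$ *visit intervals*
$$
\iota=(s,t,i,j)=(T_{l-1},T_l,\xi(T_{l-1}),\xi(T_l)),\qquad l=1,\dots,N,
$$
and $\sum_\iota$ denotes the sum over these. For a function $\phi$ on $[\sigma,\tau]$ we put $\phi(0)=0$ and $\nabla\phi=\phi(t)-\phi(s)$. For $\mathfrak g$-valued $\phi$, define
$$
\ell_\iota(z)=\frac{[M(s)^{-1}zM(t)]_{ij}}{P_{ij}(s,t)},\qquad
\dot l_\phi=\sum_\iota\ell_\iota(\nabla\phi),\qquad
\mathcal I(\phi,\psi)=E\,\dot l_\phi\dot l_\psi .
$$
Thus $\dot l_\phi$ is the score of the submodel $M_\epsilon=(I+\epsilon\phi)M$. We consider
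$$
\theta(P)=\int_\sigma^\tau\pi(t)w(t)\,dt+\iint_{\sigma<s<t<\tau}\sum_{i,j}w_{ij}(s,t)P_{ij}(s,t)\,ds\,dt .
$$
Here the column vector $w$ is piecewise Lipschitz, with finitely many pieces, and the $w_{ij}$ are Lipschitz. An example is the expected time spent in a state during a given period. The derivative of $\theta$ along the submodel is
$$
\dot\theta(\phi)=\int[\phi(t)M(t)]_{0\cdot}\,w(t)\,dt+\iint\sum_{i,j}w_{ij}(s,t)[M(s)^{-1}\{\phi(t)-\phi(s)\}M(t)]_{ij}\,ds\,dt .
$$

**Theorem 3.** *Assume (A1)–(A3). There is a bounded $\psi$ with $\mathcal I(\phi,\psi)=\dot\theta(\phi)$ for all square integrable $\phi$, and*
$$
\theta(\hat P)-\theta(P)=\mathbb P_n\dot l_\psi+O_p\bigl(n^{-2/3}(\log n)^{2k}\bigr),
$$
*where $\mathbb P_n$ is the empirical measure. Hence $\sqrt n\{\theta(\hat P)-\theta(P)\}\to_dN(0,\mathcal I(\psi,\psi))$, and $\theta(\hat P)$ is asymptotically efficient.*

The proofs use a factorization $\hat P(s,t)=\hat M(s)^{-1}\hat M(t)$, under which each term of the likelihood depends on $\hat M$ at two points only. A global rate of convergence shows that the score equations hold approximately in all directions of bounded variation. This makes the off-diagonal terms negligible. The first-order conditions for a maximum then take the form (1), and Lemma 1 gives the local rate. Concavity of the likelihood is not used.

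## 4. Competing risks and the repaired MLE

Let $F=(F_1,\dots,F_K)$ be the sub-distribution functions of a failure time with $K$ causes, and put $S=1-\sum_jF_j$. The Markov property is no restriction here, and $\hat F_j=\hat\pi_j$ is the MLE of Hudgens, Satten & Longini (2001). Let $g_*(t)=g(t)-\int h(t,u)\,du$ be the density of the last visit.

**Corollary 1.** *Assume (A2). Let each $F_j$ have a continuous positive derivative $f_j$ on $[\sigma,\tau]$, with $F_j(\sigma)>0$ and $S(\tau)>0$. Then, for $t_0\in(\sigma,\tau)$,*
$$
n^{1/3}\{\hat F(t_0+n^{-1/3}t)-F(t_0)\}\to_d\mathbb X(t)
$$
*in the sense of finite-dimensional distributions. Here $\mathbb X$ is the process of Theorem 1 with $\lambda_j=f_j(t_0)$ and $\mathsf A=\operatorname{diag}(a_1,\dots,a_K)+b\,\mathbf 1\mathbf 1^\top$, where*
$$
a_j=\frac{g_1(t_0)}{F_j(t_0)}+\int\frac{h(s,t_0)+h(t_0,s)}{|F_j(t_0)-F_j(s)|}\,ds,
\qquad b=\frac{g_*(t_0)}{S(t_0)} .
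$$
*For piecewise Lipschitz $w_j$, the MLE of $\sum_j\int_\sigma^\tau w_jF_j\,dt$ is asymptotically normal and efficient.*

*Proof.* We may change $F$ on $(0,\sigma)$ so that (A1) holds, since this does not affect the data. Put $y_j=S(t_0)z_{0j}$ and $y_+=\sum_jy_j$. At $t=t_0$, the inner sums in the first two terms of (3) equal
$$
\sum_j\frac{y_j^2}{F_j(t_0)-F_j(s)}+\frac{y_+^2}{S(t_0)},
$$
with $s=0$ in the first term. The inner sum in the third term equals
$$
\sum_j\frac{y_j^2}{F_j(u)-F_j(t_0)}-\frac{y_+^2}{S(t_0)} .
$$
Hence (3) equals $\sum_j a_jy_j^2+by_+^2$. Multiplying the process of Theorem 1 by $S(t_0)$ changes its parameters from $(\mathsf A,\lambda)$ to $(\mathsf A/S(t_0)^2,S(t_0)\lambda)$. The claims now follow from Theorems 2 and 3. $\square$

Now let $F_0$ be the joint distribution function of a survival time $X$ and a continuous mark $Y$. The repaired MLE $\tilde F_n$ of Maathuis & Wellner (2008) uses a fixed grid $-\infty=y_0<y_1<\dots<y_K=\infty$, and treats $\{y_{j-1}<Y\le y_j\}$ as cause $j$. Thus $\tilde F_n(x,y_j)=\sum_{l\le j}\hat F_l(x)$.

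**Corollary 2.** *If the grouped data satisfy the conditions of Corollary 1, then*
$$
n^{1/3}\{\tilde F_n(t_0,y_j)-F_0(t_0,y_j)\}\to_d\sum_{l\le j}\mathbb X_l(0).
$$
*Subsampling with subsample size $m\to\infty$, $m/n\to0$, gives confidence intervals for $F_0(t_0,y_j)$ with asymptotically exact coverage.*

*Proof.* The limit follows from Corollary 1. Its distribution is continuous by Theorem 1, because $\sum_{l\le j}f_l(t_0)>0$. Convergence to a continuous limit at a known rate is the hypothesis of Theorem 2.2.1 of Politis, Romano & Wolf (1999), which gives the second claim. $\square$

## 5. Examples

In these examples $\mathbb C$ has Chernoff's distribution. That is, $\mathbb C=\operatorname{argmin}_t\{W(t)+t^2\}$ for a standard two-sided Brownian motion $W$.

*Example 1.* For current status data with competing risks we have $h=0$ and $g_*=g$. So $a_j=g(t_0)/F_j(t_0)$ and $b=g(t_0)/S(t_0)$, and (1) becomes the system in Theorem 1.7 of GMW (2008b).

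*Example 2.* For $K=1$, Corollary 1 gives the limit $\{4f_1(t_0)/(a_1+b)\}^{1/3}\,\mathbb C$. With two visits this is the limit found by Groeneboom (1996).

*Example 3.* Let $N=2$, and let $(T_1,T_2)$ be uniform on the triangle in (A2), with $\tau-\sigma>2\eta$. Then (A2) and (A3) hold. For competing risks and $t_0<\sigma+\eta$ we have $b=0$, since a visit at $t_0$ is never the last one. The estimators $\hat F_j(t_0)$ are then asymptotically independent, with limits $\{4f_j(t_0)/a_j\}^{1/3}\,\mathbb C$. In any design, the causes are coupled in the limit only through individuals whose follow-up ends near $t_0$.

*Example 4.* In the illness–death model, with the visits of Example 3, the estimated prevalence of illness satisfies
$$
n^{1/3}\{\hat\pi_1(t_0)-\pi_1(t_0)\}\to_d\pi_0(t_0)\,\mathbb X_{t_0,01}(0)-\pi_1(t_0)\,\mathbb X_{t_0,12}(0).
$$
By Theorem 1, subsampling is valid whenever $\pi_1'(t_0)\ne0$. By Theorem 3, the expected time spent ill during $[\sigma,\tau]$ is estimated efficiently at rate $\sqrt n$.

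## 6. Discussion

We derived the pointwise limit of the MLE for interval censored competing risks and multi-state data, and proved its efficiency for smooth functionals. The limit depends on the visit process only through the matrix (3).

The results have several restrictions. They require separated visits. If $h$ is positive on the diagonal, then the integrals in (3) diverge, and Groeneboom & Wellner (1992) conjectured a faster rate in that case. They also require all transitions to be interval censored, so exactly observed death times are not covered.

Loops must be excluded, as Gomon & Putter (2024) noted. If two states communicate, then the MLE can force the process into the observed state at every visit time. Finally, we assumed that the set of transitions is transitive. This excludes, for example, the chain $0\to1\to2$ without a direct transition $0\to2$. The proof of Lemma 6 uses one optimality condition for each dimension of $\mathfrak g$, and such a chain supplies fewer. We make no claim for that case.

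## 7. Appendix

Lemma 2 gives a global rate of convergence, and Lemma 3 inverts the information operator. Lemma 4 expands the score, and Lemma 5 gives the optimality conditions. Lemma 6 removes the off-diagonal terms, and Lemma 7 reduces the local problem to (1). We then prove Theorems 2 and 3.

Throughout, $L=\log n$ and
$$
\delta=n^{-1/3},\qquad\rho=\delta L^k,\qquad R_0=\rho^{2/3}.
$$
Let $\mathcal T_1$, $\mathcal T_2$ and $\mathcal T_3$ be the intervals obtained from $[\sigma,\tau]$ by removing at each end a piece of length $\rho^2$, $R_0$ and $2R_0$, respectively. Constants $c$ and $C$ depend only on the model. Bounds on random quantities that are written with $c$, $C$, $O(\cdot)$ or $o(\cdot)$ hold with probability tending to one, uniformly in all arguments.

By (A1), we have $\pi_j(t)\ge c$ for $t\ge\sigma$, and $P_{ij}(s,t)\ge c$ for $i\preceq j$ and $t-s\ge\eta/4$. The matrices $M(t)$ and $M(t)^{-1}$ are bounded and Lipschitz.

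If some state other than $0$ is non-absorbing, then every $\phi\in L_2[\sigma,\tau]$ with mean $\bar\phi$ satisfies
$$
\int|\phi-\bar\phi|^2\le C\iint|\phi(t)-\phi(s)|^2h(s,t)\,ds\,dt. \tag{4}
$$
Indeed, the operator of the quadratic form on the right is multiplication by $\int\{h(s,t)+h(t,s)\}\,ds\ge c$, minus a compact operator. So zero is isolated in its spectrum. Its kernel consists of the constants, since otherwise a level set would give a split excluded by (A3). For competing risks only row $0$ of an element of $\mathfrak g$ can be nonzero, and (4) is not needed.

**Lemma 2.** *With probability tending to one there is an invertible step function $\hat M:\mathcal T_1\to I+\mathfrak g$ such that row $0$ of $\hat M$ is $\hat\pi$ and $\hat M(t)=\hat M(s)\hat P(s,t)$ for $s\le t$. The function $y_n=(\hat MM^{-1}-I)1_{\mathcal T_1}$ has the following properties.*

*(a) $\|y_n\|_{L_2}=o_p(\rho)$, $\ \sup|y_n|=o_p(1)$ and $\sup_{\mathcal T_2}|y_n|=o_p(R_0)$.*

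*(b) The total variation of $y_n$ is at most $C$. The variation of $\hat M$ over $[s,t]\subset\mathcal T_1$ is at most $C\{t-s+|y_n(s)|+|y_n(t)|\}$.*

*(c) The rows of $\int y_n$ other than row $0$ are $O(\rho^2)$.*

*Proof.* For a process with right-continuous paths that increase with respect to $\preceq$, let $X_a=\inf\{t:\xi(t)\succeq a\}$. By Möbius inversion, each indicator $1\{\xi(t)=b\}$ is a fixed linear combination of the indicators $1\{X_a\le t\}$. So, as a function of the visit times, the probability $p$ of a given sequence of states is a fixed linear combination of distribution functions in at most $k$ variables.

The distribution functions on a $k$-dimensional cube have $L_2$ bracketing entropy $O(\epsilon^{-1}|\log\epsilon|^{2k-2})$ (Gao, 2013). The visit times have bounded densities, and the true $p_0$ is bounded below on all increasing sequences of states. Hence the same entropy bound holds for the functions $\{(p+p_0)/2\}^{1/2}$. By Theorem 7.4 of Van de Geer (2000), the Hellinger distance between the fitted and true distributions of the data is $O_p(\rho/L)$.

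Summing out all but one or two consecutive states gives the same $L_2$ bound for $\hat\pi-\pi$ with weight $g$, and for $\hat\pi_i(s)\hat P_{ij}(s,t)-\pi_i(s)P_{ij}(s,t)$ with weight $h$. Since $\pi_i\ge c$ and $g\ge c$, we obtain
$$
\int_\sigma^\tau|\hat\pi-\pi|^2+\iint|\hat P-P|^2h=O_p(\rho^2/L^2). \tag{5}
$$

Let $\sigma_0=\sigma+\rho^2/L$. For $t\ge\sigma_0$, let $V(t)\in\mathfrak S$ have row $0$ equal to $\hat\pi(t)$ and all other rows equal to those of $\hat P(\sigma_0,t)$. Put $V(t)=V(\sigma_0)$ for $\sigma\le t<\sigma_0$, and let $Y=VM^{-1}$. For $\sigma_0\le s\le t$ we have $V(t)=V(s)\hat P(s,t)$, and hence
$$
Y(t)-Y(s)=V(s)\{\hat P(s,t)-P(s,t)\}M(t)^{-1}.
$$
Let $\bar Y\in I+\mathfrak g$ have the same row $0$ as $I$, and let its other rows be the means over $[\sigma,\tau]$ of the rows of $Y$. Then (4) and (5) give $\|Y-\bar Y\|_{L_2}=o_p(\rho)$.

We claim that $\bar Y^{-1}$ is bounded. Since $\bar Y$ is bounded and triangular, it suffices to bound $\bar Y_{aa}$ from below for non-absorbing $a\neq0$. By (A3), the set $\{s\le\sigma_0\}$ has $h$-measure at least $c\rho^2/L$. So by (5) there are $s\le\sigma_0$ and $t\ge s+\eta$ with $\hat P_{aa}(s,t)\ge P_{aa}(s,t)/2\geq c$. Diagonal entries are multiplicative, so that $V_{aa}\ge c$ on $[\sigma,\sigma+\eta]$. This proves the claim.

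Put $\hat M=\bar Y^{-1}V$. It has the stated algebraic properties, and $\hat MM^{-1}-I=\bar Y^{-1}(Y-\bar Y)$. The rows of this function other than row $0$ have mean zero on $[\sigma,\tau]$, which gives (c). The sums $\sum_{b\succeq b'}V_{ab}(t)$ are nondecreasing in $t$ and determine $V(t)$ linearly. This gives (b). Applying (2) to these sums and the corresponding sums of the Lipschitz function $\bar YM$ gives the supremum bounds in (a). $\square$

Because $z\in\mathfrak g$ has zero row sums, $\ell_\iota(z)$ has conditional mean zero given the visit times and the states up to time $s$. Therefore
$$
\mathcal I(\phi,\psi)=E\sum_\iota\ell_\iota(\nabla\phi)\ell_\iota(\nabla\psi)=\int_\sigma^\tau\langle\mathsf B\phi-\mathsf K\phi,\psi\rangle\,dt,
$$
where the operators are defined by
$$
\langle z,\mathsf J(s,t)z\rangle=\sum_{i\preceq j}\pi_i(s)\frac{[M(s)^{-1}zM(t)]_{ij}^2}{P_{ij}(s,t)},\qquad
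\mathsf K(t,s)=h(s,t)\mathsf J(s,t)+h(t,s)\mathsf J(t,s),
$$
$$
\mathsf B(t)=g_1(t)\mathsf J(0,t)+\int\mathsf K(t,s)\,ds,\qquad
(\mathsf K\phi)(t)=\int\mathsf K(t,s)\phi(s)\,ds .
$$
Writing $z^u=M(u)zM(u)^{-1}$, we have $\langle z,\mathsf A(u)z\rangle=\langle z^u,\mathsf B(u)z^u\rangle$. Let $\mathcal N$ be the space of constant functions in $L_2([\sigma,\tau],\mathfrak g)$ whose row $0$ vanishes.

**Lemma 3.** *The matrix $\mathsf B(t)$ is Lipschitz in $t$ and uniformly positive definite. For every bounded $\gamma\perp\mathcal N$ there is a $\psi$ with $\mathsf B\psi-\mathsf K\psi=\gamma$. It can be chosen so that the supremum norm and Lipschitz constant of $\psi-\mathsf B^{-1}\gamma$ are at most $C\sup|\gamma|$.*

*Proof.* On the triangle in (A2), $\mathsf J$ is Lipschitz and uniformly positive definite. Also $\langle z,\mathsf J(0,t)z\rangle\ge c|z_{0\cdot}|^2$. The first claim follows from (A2) and (A3). Moreover,
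$$
\mathcal I(\phi,\phi)\ge c\int|\phi_{0\cdot}|^2g_1+c\iint|\phi(t)-\phi(s)|^2h .
$$
Telescoping along the visits shows that the right side dominates $c\int|\phi_{0\cdot}|^2g$. For $\phi\perp\mathcal N$ it also dominates the squared $L_2$ norm of the other rows, by (4). The self-adjoint operator $\mathsf B-\mathsf K$ vanishes on $\mathcal N$, and is therefore boundedly invertible on $\mathcal N^\perp$. The solution satisfies $\psi=\mathsf B^{-1}(\gamma+\mathsf K\psi)$. By (A2), $\mathsf K$ maps $L_2$ boundedly into the bounded functions, and these into the Lipschitz functions. $\square$

For $y,y'\in\mathfrak g$ of norm at most a small constant $\beta_0$, define the linear functional
$$
f_\iota(y,y')z=\frac{\ell_\iota\{(I+y)^{-1}z(I+y')\}}{\ell_\iota\{(I+y)^{-1}(I+y')\}},\qquad z\in\mathfrak g .
$$
It is bounded and Lipschitz in $(y,y')$, and $f_\iota(0,0)=\ell_\iota$. We write $f_\iota=f_\iota(y_n(s),y_n(t))$, and identify linear functionals with vectors. For an interval $J\subset[\sigma,\tau]$, put
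$$
S_n(J)=\mathbb P_n\sum_\iota f_\iota\nabla1_J,\quad
W_n(J)=\mathbb P_n\sum_\iota\ell_\iota\nabla1_J,\quad
U_n(J)=(\mathbb P_n-\mathbb P)\sum_\iota(f_\iota-\ell_\iota)\nabla1_J .
$$
Here $\mathbb P$ denotes expectation with $y_n$ held fixed.

**Lemma 4.** *For all intervals $J$,*
$$
S_n(J)=W_n(J)+U_n(J)-\int_J(\mathsf By_n-\mathsf Ky_n)+O\Bigl(\int_J|y_n|^2+|J|\rho^2\Bigr), \tag{6}
$$
$$
|W_n(J)|+|U_n(J)|\le C\{(|J|L/n)^{1/2}+L/n\},\qquad |U_n(J)|\le\rho^2 . \tag{7}
$$
*Moreover, let $J_0$ be a fixed interval of length $R\ge1/n$, let $0<\beta\le\beta_0$, and let $\Omega_\beta$ be the event that Lemma 2(b) holds and $\sup|y_n|\le\beta$. Then*
$$
E\sup_{J\subset J_0}|W_n(J)|\le C(R/n)^{1/2},\qquad
E\,1_{\Omega_\beta}\sup_{J\subset J_0}|U_n(J)|\le C\{(\beta R/n)^{1/2}+1/n\}. \tag{8}
$$

*Proof.* With $z'=(I+y)^{-1}z(I+y')\in\mathfrak g$, we have
$$
f_\iota(y,y')z=\ell_\iota(z')-\ell_\iota(z)\ell_\iota(y'-y)+O\{(|y|^2+|y'|^2)|z|\}.
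$$
The first term has conditional mean zero. Taking expectations gives (6), since $g_1$ and $h$ are bounded.

For the other claims we use Lemma 3.4.2 of Van der Vaart & Wellner (1996), in the following form. Suppose that a class of functions has supremum norms at most $b$, $L_2$ norms at most $r$, and bracketing entropy at most $Ca/\epsilon$ for $\epsilon\le r$, where $a\geq r$. Then
$$
E\sup|\mathbb P_n-\mathbb P|\le C\{(ar/n)^{1/2}+ab/(rn)\}.
$$

Consider the functions that define $U_n(J)$, where $J\subset J_0$ and $y_n$ ranges over the functions with variation at most $C$ and supremum at most $\beta$. These $y_n$ have bracketing entropy at most $C/\epsilon$ under every probability measure (ibid., Theorem 2.7.5). Bracket them under the average of the uniform distributions on $[\sigma,\tau]$ and on $J_0$, and bracket the endpoints of $J$ by a grid. This shows that we may take $a$, $r$ and $b$ of the orders $R^{1/2}$, $\beta R^{1/2}$ and $\beta$. The bound for $U_n$ in (8) follows, and $W_n$ is treated in the same way.

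For $J_0=[\sigma,\tau]$ and $\|y_n\|_{L_2}\le\rho$, we may take $a$ and $b$ of order one and $r$ of order $\rho$. The resulting expectation is $o(\rho^2)$, which gives the second part of (7).

Finally, the classes in (8) are uniformly bounded and have variances at most $CR$. By the inequality of Talagrand (1996), their suprema are at most $C\{(RL/n)^{1/2}+L/n\}$ with probability at least $1-n^{-2}$. There is a family of $O(n)$ intervals $J_0$ such that every $J$ lies in one of length at most $C(|J|+1/n)$. A union bound gives the first part of (7). $\square$

We write $\Psi_n(u)=S_n((u,\tau])=\mathbb P_n\sum_\iota f_\iota1\{s\le u<t\}$ for $u\in[\sigma,\tau]$.

**Lemma 5.** *There is a function $\hat\Psi:\mathcal T_1\to\mathfrak g$ with properties (a) and (b) below, and (c) holds.*

*(a) For $u$ in the interior of $\mathcal T_1$ and $\alpha\in\mathcal E$,*
$$
D_{n,\alpha}(u)\equiv-\langle\hat\Psi(u-),\hat M(u-)G_\alpha\hat M(u)^{-1}\rangle\ge0,
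$$
*with equality if $\hat\Lambda_\alpha$ jumps at $u$.*

*(b) The function $\hat\Psi-\Psi_n$ is $O(\rho^2)$, and its increment over $J\subset\mathcal T_1$ is $O(|J|\rho^2+L/n)$.*

*(c) $|S_n([\sigma,\tau])|\le C\rho^2$.*

*Proof.* For an observed visit interval and $u\in\mathcal T_1$ with $s\le u<t$, put
$$
\hat f_\iota z=\frac{[\hat P(s,u)\hat M(u)^{-1}z\hat M(u)\hat P(u,t)]_{ij}}{\hat P_{ij}(s,t)} .
$$
The denominator is positive, since the maximal likelihood is positive. By Lemma 2, $\hat f_\iota$ does not depend on the choice of $u$. Define $\hat\Psi(u)=\mathbb P_n\sum_\iota\hat f_\iota1\{s\le u<t\}$.

The factor $\hat P(u-,u)$ is close to $I$ by Lemma 2(a). So it stays in $\mathfrak S$ when we add $\epsilon G_\alpha$, for small $\epsilon>0$, and also for small $\epsilon<0$ if $\hat\Lambda_\alpha$ jumps at $u$. The derivative of the log likelihood at $\epsilon=0$ is $-nD_{n,\alpha}(u)$. This proves (a).

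For (b), we first show that $\hat f_\iota$ is bounded. It suffices to show that
$$
\hat P_{ia}(s,u)\hat P_{bj}(u,t)\le C\hat P_{ij}(s,t)\qquad\text{for }a\preceq b. \tag{9}
$$
By Lemma 2(a), $\hat\pi$ and $\hat P$ are uniformly consistent on $\mathcal T_1$. If $s=0$, then $i=0$ and (9) follows from $\hat\pi_b(u)\ge c$. Otherwise $u-s\ge\eta/2$ or $t-u\ge\eta/2$. In the first case $u'=u-\eta/4$ lies in $\mathcal T_1$, and $\hat P_{lb}(u',u)\ge c$ for all $l\preceq b$. Factoring at $u'$ gives $\hat P_{ia}(s,u)\le C\hat P_{ib}(s,u)$, which implies (9). In the second case, factoring at $u+\eta/4$ gives $\hat P_{bj}(u,t)\le C\hat P_{aj}(u,t)$, which again implies (9).

Now $\hat f_\iota=f_\iota$ if $s\in\mathcal T_1\cup\{0\}$ and $t\in\mathcal T_1$. The expected number of other visit intervals per individual is $O(\rho^2)$. The expected number of these with an endpoint in $J\subset\mathcal T_1$ is $O(|J|\rho^2)$. Bernstein's inequality and a union bound over a grid of intervals give (b).

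For (c), let $u=\sigma+\rho^2$ and fix a state $b$. For $t_l\le u$, multiply the off-diagonal entries in row $0$ of $\hat Q_l$ by
$$
\frac{(1-\epsilon)\hat\pi_0(t_l-)}{(1-\epsilon)\hat\pi_0(t_l-)+\epsilon},
$$
and adjust the diagonal entry. By induction, the state distribution up to time $u$ becomes $(1-\epsilon)\hat\pi$ plus mass $\epsilon$ at state $0$. If $b\ne0$, insert a further factor at time $u$ that moves mass $\epsilon$ from $0$ to $b$. The likelihood of an individual with $T_1>u$ is then multiplied by $1+\epsilon\zeta_b$, where
$$
\zeta_b=\hat P_{bj}(u,T_1)/\hat\pi_j(T_1)-1,\qquad j=\xi(T_1).
$$
The likelihood of any other individual is multiplied by at least $1-C\epsilon$. This is because $\hat\pi_0\ge c$ on $[0,u]$, and every path leaves state $0$ at most once. Letting $\epsilon\downarrow0$ gives
$$
\mathbb P_n\zeta_b1\{T_1>u\}\le C\,\mathbb P_n\{T_1\le u\}\le C\rho^2 .
$$
Since $\sum_b\hat\pi_b(u)\zeta_b=0$ and $\hat\pi_b(u)\ge c$, each $\zeta_b$ is bounded and $|\mathbb P_n\zeta_b1\{T_1>u\}|\le C\rho^2$.

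Only first visit intervals contribute to $S_n([\sigma,\tau])$. For these, $f_\iota z=\sum_b[z\hat M(u)]_{0b}\,\zeta_b$ when $T_1\in\mathcal T_1$. The remaining individuals contribute $O(\rho^2)$. This proves (c). $\square$

For $u\in\mathcal T_3$ and $|t|<R_0$, define
$$
e_u(t)=M(u)^{-1}y_n(u+t)M(u),\qquad x_u(t)=e_u(0)+\hat\Lambda(u+t)-\hat\Lambda(u),
$$
$$
v_u(t)=x_u(t)-\lambda(u)t,\qquad Z_u(t)=D_n(u+t)-D_n(u)+\mathsf A(u)\int_0^tv_u .
$$
By Lemma 5(a), $(x_u,Z_u)$ is a solution of (1) on $(-R_0,R_0)$, with parameters $(\mathsf A(u),\lambda(u))$. We claim that, for $R\le R_0$,
$$
\|e_u\|_R\le R\quad\Longrightarrow\quad\|v_u-e_u\|_R=o(R)\ \text{ and }\ \|\hat M(u+\cdot)-M(u)\|_R\le CR . \tag{10}
$$
The second conclusion is immediate. By Lemma 2(b) and the identity $d\hat M(t)=\hat M(t-)\,d\hat\Lambda(t)$, the variation of $\hat\Lambda$ over $(u-R,u+R)$ is $O(R)$. Therefore, for $|t|<R$,
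$$
\begin{aligned}
\hat M(u+t)-\hat M(u)&=M(u)\{\hat\Lambda(u+t)-\hat\Lambda(u)\}+O(R^2),\\
M(u+t)-M(u)&=M(u)\lambda(u)t+o(R),\\
(\hat M-M)(u+t)&=M(u)e_u(t)+O(R^2).
\end{aligned}
$$
Combining these gives the first conclusion. In particular, Lemma 2(a) implies that $\|e_u\|_{R_0}$ and $\|v_u\|_{R_0}$ are $o_p(R_0)$, uniformly in $u\in\mathcal T_3$.

**Lemma 6.** *We have $\sup_{[\sigma,\tau]}|\Psi_n|\le C\rho^{4/3}$ and $\sup_{[\sigma,\tau]}|\mathsf Ky_n|\le C\rho^{4/3}$.*

*Proof.* By (6), (7) and the Cauchy–Schwarz inequality, $|S_n(J)|\le C(\rho|J|^{1/2}+L/n)$. This is $O(\rho^{4/3})$ for $|J|\le2R_0$.

Let $u\in\mathcal T_3$. Since $\|v_u\|_{R_0}=o_p(R_0)$, every $\hat\Lambda_\alpha$ jumps at some $u_\alpha$ with $|u_\alpha-u|<R_0$. Lemma 5(a) and (10) give
$$
\langle\hat\Psi(u_\alpha-),G_\alpha^u+O(R_0)\rangle=0,
$$
while $\hat\Psi(u_\alpha-)=\Psi_n(u)+O(\rho^{4/3})$. The matrices $G_\alpha^u$ form a uniformly well-conditioned basis of $\mathfrak g$. Hence $|\Psi_n(u)|\le C\rho^{4/3}+CR_0|\Psi_n(u)|$. This proves the first claim on $\mathcal T_3$, and the bound on $S_n(J)$ extends it to $[\sigma,\tau]$.

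It now follows from (6) and (7) that $\int_J(\mathsf By_n-\mathsf Ky_n)=O(\rho^{4/3})$ for all intervals $J$. Integration by parts gives
$$
|\mathcal I(y_n,\psi)|\le C\rho^{4/3}\{\sup|\psi|+\operatorname{Var}(\psi)\},
$$
where $\operatorname{Var}$ denotes total variation. Fix $t$ and $z$ with $|z|\le1$. Let $\gamma$ be the function $\mathsf K(t,\cdot)z$ minus its projection on $\mathcal N$. By (A2), its supremum and variation are bounded uniformly in $t$ and $z$. The same then holds for the function $\psi$ of Lemma 3. By Lemma 2(c),
$$
\langle(\mathsf Ky_n)(t),z\rangle=\mathcal I(y_n,\psi)+O(\rho^2)=O(\rho^{4/3}).\qquad\square
$$

The point of Lemma 6 is that $\rho^{4/3}=o(\delta)$. In the next lemma, the value of a set function at $[u,u+t)$ for $t<0$ means minus its value at $[u+t,u)$.

**Lemma 7.** *Let $u\in\mathcal T_3$, $\delta\le R\le R_0$ and $\|e_u\|_R\le R$. Then, for $|t|<R$,*
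$$
Z_{u,\alpha}(t)=\langle(W_n+U_n)([u,u+t)),G_\alpha^u\rangle+o(R^2).
$$

*Proof.* By (10), Lemma 5(b) and Lemma 6,
$$
D_{n,\alpha}(u+t)-D_{n,\alpha}(u)=\langle S_n([u,u+t)),G^u_\alpha\rangle+O(R\rho^{4/3}+L/n).
$$
Insert (6). The term involving $\mathsf Ky_n$ is $O(R\rho^{4/3})$, and the remainder in (6) is $O(R^3+R\rho^2)$. Since $R\ge\delta$, all these errors are $o(R^2)$. Finally, $\mathsf B$ is Lipschitz and $y_n(u+t)=e_u(t)^u$, so that
$$
\Bigl\langle\int_u^{u+t}\mathsf By_n,\,G_\alpha^u\Bigr\rangle=\Bigl[\mathsf A(u)\int_0^te_u\Bigr]_\alpha+O(R^3).
$$
By (10), replacing $e_u$ by $v_u$ changes this by $o(R^2)$. $\square$

**Proof of Theorem 2:** Fix $\varepsilon\le\varepsilon_0$ and $u\in\mathcal T_3$. Call a radius $R$ *good* if $\|v_u\|_R\le\varepsilon R$ and $\|e_u\|_R\le R$. We have seen that $R_0$ is good for all $u$, with probability tending to one. Suppose that $R\in[\delta,R_0]$ is good and that
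$$
\sup_{J\subset(u-R,u+R)}\{|W_n(J)|+|U_n(J)|\}\le c\,\varepsilon^4R^2, \tag{11}
$$
for a sufficiently small $c$. Then $\|Z_u\|_R\le\varepsilon^4R^2$ by Lemma 7. Lemma 1 and (10) show that $R/2$ is good, and that $|D_n(u)|\le C_0R^2$.

Take first $\varepsilon=\varepsilon_0$. By (7), condition (11) holds for all $u$ and all $R\ge C(L/n)^{1/3}$. Repeated halving gives
$$
\sup_{\mathcal T_3}|y_n|\le C(L/n)^{1/3},\qquad\sup_{\mathcal T_3}|\Psi_n|\le C\rho^2. \tag{12}
$$
For the second bound we used Lemma 5(b), and the fact that $D_n(u)$ gives the coordinates of $-\hat\Psi(u-)$ with respect to a well-conditioned basis. By Lemma 2, for $s\le t$ in $\mathcal T_1$,
$$
\begin{aligned}
\hat\pi(t)-\pi(t)&=[y_n(t)M(t)]_{0\cdot},\\
\hat P(s,t)-P(s,t)&=M(s)^{-1}\{y_n(t)-y_n(s)\}M(t)+O(|y_n(s)|^2+|y_n(t)|^2).
\end{aligned}\tag{13}
$$
So (12) proves the uniform rate.

Now fix $u=t_0$ and any $\varepsilon\le\varepsilon_0$. By (8) and Markov's inequality, condition (11) fails on $\Omega_{\beta_0}$ with probability at most $C\varepsilon^{-4}(\delta/R)^{3/2}$. Summing over the radii $R=2^{-m}R_0\ge r\delta$ gives at most $C\varepsilon^{-4}r^{-3/2}$. Hence there is a random variable $r_n(\varepsilon)=O_p(1)$ such that all radii $2^{-m}R_0\ge r_n(\varepsilon)\delta$ are good.

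Put $x_n(t)=\delta^{-1}x_{t_0}(\delta t)$ and $Z_n(t)=\delta^{-2}Z_{t_0}(\delta t)$. This pair is a solution on $(-R_0/\delta,R_0/\delta)$. Apply Lemma 7 and (10) at a good radius of order $\delta$. The term $U_n$ is $o_p(\delta^2)$ by (8), because $\beta$ can be taken arbitrarily small. So, uniformly for $t$ in compact sets,
$$
\begin{aligned}
Z_{n,\alpha}(t)&=\delta^{-2}\langle W_n([t_0,t_0+\delta t)),G_\alpha^{t_0}\rangle+o_p(1),\\
\delta^{-1}e_{t_0}(\delta t)&=x_n(t)-\lambda(t_0)t+o_p(1).
\end{aligned}\tag{14}
$$

The leading term of $Z_n$ is a sum of $n$ i.i.d. centered processes, each of size $O(\delta)$. Its covariances are of the form
$$
\delta^{-1}\mathcal I(z1_J,z'1_{J'})=\delta^{-1}\int_{J\cap J'}\langle z,\mathsf Bz'\rangle+O(\delta),
$$
for intervals $J$ and $J'$ of length $O(\delta)$. By the bracketing central limit theorem (Van der Vaart & Wellner, 1996, Theorem 2.11.9), $Z_n$ converges in distribution, locally uniformly, to a Brownian motion with covariance $\mathsf A(t_0)$. The same formula shows that the limits at distinct points $t_0$ are independent.

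Every subsequence has a further subsequence along which $Z_n$ and the variables $r_n(1/m)$, $m\ge1/\varepsilon_0$, converge jointly in distribution. Pass to an almost sure representation (ibid., Theorem 1.10.4 and Addendum 1.10.5). Then property (S) applies to almost every path. Hence the finite-dimensional distributions of $x_n$ converge to those of $\mathbb X_{t_0}$, jointly for finitely many points $t_0$.

Finally, (13) and (14) give
$$
\delta^{-1}\{\hat\pi(t_0+\delta t)-\pi(t_0)\}=\pi(t_0)x_n(t)+o_p(1),
$$
where we used $\pi'=\pi\lambda$. They also give
$$
\hat P(s_0,t_0)-P(s_0,t_0)=P(s_0,t_0)e_{t_0}(0)-e_{s_0}(0)P(s_0,t_0)+o_p(\delta).
$$
This completes the proof. $\square$

**Proof of Theorem 3:** Write $\dot\theta(\phi)=\int\langle\gamma,\phi\rangle$. The function $\gamma$ is piecewise Lipschitz, and $\gamma\perp\mathcal N$ because $\dot\theta$ vanishes on $\mathcal N$. Let $\psi$ be the function of Lemma 3. It is piecewise Lipschitz, and we take it to be left-continuous. By (13) and Lemma 2(a),
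$$
\theta(\hat P)-\theta(P)=\dot\theta(y_n)+O(\rho^2)=\mathcal I(y_n,\psi)+O(\rho^2).
$$
We have $\psi(t)=\psi(\sigma)+\int1\{t>u\}\,d\psi(u)$. Use (6) and (7) with $J=[\sigma,\tau]$ and with $J=(u,\tau]$, and integrate. This gives
$$
\langle S_n([\sigma,\tau]),\psi(\sigma)\rangle+\int\langle\Psi_n(u),d\psi(u)\rangle
=\mathbb P_n\dot l_\psi-\mathcal I(y_n,\psi)+O(\rho^2).
$$
The first term on the left is $O(\rho^2)$ by Lemma 5(c). The integral over $\mathcal T_3$ is $O(\rho^2)$ by (12). Outside $\mathcal T_3$ the function $\psi$ is Lipschitz for large $n$, so by Lemma 6 the rest of the integral is $O(R_0\rho^{4/3})=O(\rho^2)$. This proves the expansion, and asymptotic normality follows.

It remains to prove efficiency. Let $\phi:[0,\tau]\to\mathfrak g$ be continuously differentiable with $\phi(0)=0$. For small $|\epsilon|$, the matrices $M_\epsilon=(I+\epsilon\phi)M$ have intensity $M_\epsilon^{-1}M_\epsilon'=\lambda+O(\epsilon)$, which lies in $\mathfrak g$ and has positive coordinates. So they form a regular submodel with score $\dot l_\phi$. Along it, $\theta$ has derivative $\dot\theta(\phi)=E\,\dot l_\phi\dot l_\psi$. The restrictions of such $\phi$ are dense in $L_2([\sigma,\tau],\mathfrak g)$, so that $\dot l_\psi$ lies in the closed span of these scores. Hence $\dot l_\psi$ is the efficient influence function. $\square$
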